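\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\pmin}{p_{\min}}

\title{Simple Proofs for Delegated Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits threshold mechanisms for delegated choice. A principal
offers a menu of actions to an agent, who sees the actions' random values and
has a known bias toward each. A threshold menu admits exactly the actions whose
bias is at most some cap. Khodabakhsh, Pountourakis and Taggart proved that when
values are independent and the outside option is fixed, some threshold menu
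earns a third of what the best menu earns.

We give a short, self-contained proof of their theorem. It reduces the optimal
menu to a single number and then applies the calculation behind the classical
prophet inequality. No derandomization or auxiliary instance is needed, and the
factor $3$ holds against a stronger, clairvoyant benchmark. The proof's one
lemma also gives short proofs of the same authors' logarithmic guarantees for
random outside options and for correlated values.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns a principal who leaves a decision to a better-informed
agent. A department, say, lets a researcher select an instrument. Both want the
instrument to suit the experiment, but only the researcher can judge this, and
only the department minds the price. The department could draw up an arbitrary
list of approved models, or it could just announce a spending limit.
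\citet{KPT24}, henceforth KPT, formalized this comparison. Their main theorem
says that with independent values, such a \emph{threshold} rule loses at most a
factor of $3$, and they show by example that this constant is best possible.

KPT prove the theorem through five lemmas. They split the optimal utility into a
surplus and a bias difference, and cover the surplus with one threshold. For the
bias difference, they must control the actions that a threshold admits but the
optimal menu omits. They freeze these actions at a worst-case realization, merge
them into one artificial action, and distinguish cases according to that
action's utility. An averaging argument then locates a second threshold.

We show that the omitted actions need no separate treatment. Picture each action
as an interval that starts at its bias and ends at the agent's utility for it,
so that its length is the principal's value. For any menu, there is a fixed
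point $c$ that lies in the chosen interval in every realization. We keep $c$ and
forget the menu. Now call an action \emph{good} if its interval contains
$[c-p,c]$, where $p$ is a third of the optimal utility. Actions are good
independently, and under the threshold $c-p$ the agent picks a good action
whenever one exists. This is exactly what the usual proof of the prophet
inequality requires.

\paragraph{Our Contributions.}
We reprove three approximation theorems of KPT, each in its full generality,
from one elementary lemma about the agent's choice.
\begin{itemize}
\item For independent values and a fixed or absent outside option, we prove the
$3$-approximation. This proof is our main contribution. It also applies to a
principal who sees the values and takes the longest interval containing $c$.
\item For independent values and a random outside option, we prove the
$O(\log\rho/\log\log\rho)$-approximation in half a page, with leading constant
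$1$. Here $\rho$ is the largest possible value divided by the optimal utility.
\item For correlated values, we prove a $(2+\ln\pmin^{-1})$-approximation, where
$\pmin$ is the smallest probability of a value profile. KPT's factor is
$4\log\pmin^{-1}$.
\end{itemize}
KPT's lower-bound examples and hardness theorems are separate results, which we
do not revisit.

\paragraph{Roadmap.}
Section~\ref{sec:model} sets up notation, and Section~\ref{sec:related}
identifies the ideas we borrow. Section~\ref{sec:indep} contains the entire
proof of the main theorem. Sections~\ref{sec:outside} and~\ref{sec:corr} treat
random outside options and correlation. None of the proofs relies on a cited
result.

\section{Model}
\label{sec:model}

We use the model of KPT. There is a set $\Omega=\{1,\dots,n\}$ of actions and an
outside option $0$. Each $i\in\Omega\cup\{0\}$ has a random \emph{value}
$v_i\ge0$ and a constant \emph{bias} $b_i\in\mathbb R$. If $i$ is taken, the
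principal receives $v_i$ and the agent receives $u_i=v_i+b_i$. The principal
knows the biases and the distribution of the values. The agent sees the values
themselves and ranks the actions by $u_i$, resolving ties first toward larger
$v_i$ and then by index.

Offered a \emph{menu} $A\subseteq\Omega$, the agent takes the top-ranked action
$g(A)$ of $A\cup\{0\}$. Every deterministic mechanism amounts to a menu, namely
the set of actions that the agent's reports can bring about. To model the
absence of an outside option, take $v_0=0$ and $b_0<\min_{i\in\Omega}b_i$. Write
\[
V(A)=v_{g(A)}\qquad\text{and}\qquad f(A)=\E[V(A)]
\]
for the principal's realized and expected utility. The \emph{threshold menus}
are the sets $A_t=\{i\in\Omega\mid b_i\le t\}$ for $t\in\mathbb R$; they include
the empty menu. We compare
\[
\opt=\max_{A\subseteq\Omega}f(A)\qquad\text{with}\qquad M=\max_t f(A_t).
\]
We may assume that all values have finite means.\footnote{If $t$ is at least
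every bias, including $b_0$, then $V(A_t)\ge\max_i u_i-t$. So if some value has
infinite mean, then $M=\infty$ and there is nothing to prove.}

\section{Related Work}
\label{sec:related}

\paragraph{Delegated Choice.}
The model and, up to constants in the last two, the three theorems below are due
to \citet{KPT24}. We also keep several of their ideas: the largest bias on a
menu is a floor on the agent's utility, a threshold at this floor recovers the
utility above it (their Lemma~2), and a second threshold should be placed below
the floor. What we replace is their analysis of the second threshold (their
Lemmas~3--5). We know of no other earlier proof of the $3$-approximation.
\citet{BGPT25} give an approximation scheme that optimizes over general menus,
and they remark that some of their lemmas resemble prophet inequality arguments.

\paragraph{Prophet Inequalities.}
\citet{SC84} showed that a single threshold earns half the expected maximum of
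independent nonnegative rewards. The standard analysis splits each reward into
the threshold and an excess; see also \citet{KW12}. It does not matter which of
the rewards above the threshold is collected, a feature that \citet{CHMS10}
exploit for pricing. Inequality~\eqref{eq:lower} below is this calculation.
\citet{KK18} brought prophet inequalities to delegation, in a model where the
principal can verify the value of a proposal and hence impose a threshold on
values. Here the principal can restrict only biases, and KPT show that no menu
need come within a constant factor of $\E[\max_i v_i]$. Our observation is that
the calculation still works once the prophet is confined to intervals through a
common point.

\paragraph{Assortment Optimization.}
The closest precedent for our benchmark is the clairvoyant firm of
\citet{GB21}, which sells each customer the most profitable product that the
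customer would accept. They use the prophet inequality to show that
revenue-ordered assortments earn half as much as this firm when acceptances are
independent. In their setting each product's revenue is fixed, whereas in
delegation the principal's reward is random. The argument of
Section~\ref{sec:corr} follows the logarithmic bounds of \citet{BJ20} for
revenue-ordered assortments.

\section{Thresholds with Independent Values}
\label{sec:indep}

This section proves the main theorem.

\begin{theorem}[KPT, Theorem 1]
\label{thm:indep}
If the values are independent and $v_0$ is deterministic, then $M\ge\opt/3$.
\end{theorem}

Section~\ref{sec:lemma} records how the agent responds to a threshold, and
Section~\ref{sec:proof} deduces the theorem.

\subsection{Choice from a Threshold Menu}
\label{sec:lemma}

The following holds in every realization and assumes nothing about the
distribution.

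\begin{lemma}
\label{lem:choice}
Suppose $i\in\Omega\cup\{0\}$ has $b_i\le t$ and $u_i\ge u_0$. Then $j=g(A_t)$
has $b_j\le t$ and $u_j\ge u_i$. In particular, $V(A_t)\ge u_i-t$.
\end{lemma}

\begin{proof}
Action $i$ is available, so $u_j\ge u_i$. If $j\ne0$, then $b_j\le t$ by the
definition of $A_t$. If $j=0$, then $u_0=u_i$, so tie-breaking gives
$v_0\ge v_i$ and hence $b_0\le b_i\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}
\label{sec:proof}

Let $A$ be an optimal menu, let $p=\opt/3$, and let $c$ be the largest of the
constants $u_0$ and $b_i$, $i\in A$. Since $u_i\ge b_i$ for every $i$, the
chosen action $a=g(A)$ always satisfies
\begin{equation}
\label{eq:stab}
b_a\le c\le u_a.
\end{equation}
Call $i\in\Omega\cup\{0\}$ \emph{good} if $b_i\le c-p$ and $u_i\ge c$. A good
action has value at least $p$, so the excess
$X_i=(v_i-p)\,\I[i\text{ is good}]$ is nonnegative.

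We first bound the optimum. If $a$ is good, then $v_a=p+X_a$. Otherwise
$b_a>c-p$, so $v_a<p+(u_a-c)\le p+V(A_c)$ by Lemma~\ref{lem:choice}. Therefore
\begin{equation}
\label{eq:upper}
3p=\E[v_a]\le p+f(A_c)+\sum_i\E[X_i].
\end{equation}

Next consider the menu $A_{c-p}$. As $c\ge u_0$, Lemma~\ref{lem:choice} shows
that the agent picks a good action whenever one exists. The principal then gets
at least $p$, and gets $p+X_i$ if $i$ is the only good action. That is,
\[
V(A_{c-p})\ge p\,\I[\text{some action is good}]
+\sum_iX_i\,\I[\text{no $j\ne i$ is good}].
\]
Let $q$ be the probability that no action is good. The indicator multiplying
$X_i$ is independent of $X_i$ and has mean at least $q$, so
\begin{equation}
\label{eq:lower}
f(A_{c-p})\ge(1-q)\,p+q\sum_i\E[X_i].
\end{equation}

If $f(A_c)<p$, then \eqref{eq:upper} gives $\sum_i\E[X_i]\ge p$, and
\eqref{eq:lower} gives $f(A_{c-p})\ge p$. Hence $M\ge p$. \qed

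\medskip
The only property of the optimal menu that we used is \eqref{eq:stab}. The same
argument thus handles a principal who sees the values and may take any action
satisfying it.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:indep}, every constant $c\ge u_0$
satisfies
\[
\E\big[\max\{v_i\mid b_i\le c\le u_i\}\big]\le 3M,
\]
where an empty maximum is $0$.
\end{corollary}

\begin{proof}
Repeat the proof with $3p$ equal to the left-hand side and $a$ a maximizer.
Realizations with an empty maximum contribute $0$, so \eqref{eq:upper} still
holds.
\end{proof}

\section{Random Outside Options}
\label{sec:outside}

When $v_0$ is random, the events $u_i\ge u_0$ are no longer independent, and KPT
show that thresholds give no constant approximation. We now prove an explicit
form of their parametrized guarantee. Suppose that all values are at most
$\vmax$ and that $\opt>0$, and let $\rho=\vmax/\opt\ge1$.

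\begin{theorem}
\label{thm:outside}
If $v_0,\dots,v_n$ are independent, then for every $K>1$,
\[
\opt\le\frac{K}{K-1}\Big(K+3+\lceil\log_K\rho\rceil\Big)M.
\]
In particular, $\opt/M\le(1+o(1))\ln\rho/\ln\ln\rho$ as $\rho\to\infty$.
\end{theorem}

Like KPT, we group actions by bias and use the fact that the agent's favorite on
the optimal menu is independent of everything off that menu. Their groups
contribute roughly equally to the optimum. We use geometric ranges instead,
which lets us simply add up the bounds.

\begin{proof}
Let $A$ be an optimal menu. We may assume it is nonempty, since the empty menu
is a threshold menu. Let $c=\max_{i\in A}b_i$, let $a$ be the top-ranked action
of $A$ (ignoring the outside option), and let $R=c-b_a$. Then
$b_a\le c\le u_a$, so $0\le R\le v_a\le\vmax$. Let $\mathcal S$ be the event
$g(A)=a$. On $\mathcal S$, Lemma~\ref{lem:choice} gives
$V(A)=(u_a-c)+R\le V(A_c)+R$. Off $\mathcal S$, we have
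$V(A)=v_0=V(\emptyset)$. Hence
\begin{equation}
\label{eq:reduce}
\opt\le2M+\E\big[R\,\I[\mathcal S]\big].
\end{equation}

\emph{Bounding one range.}
For $p>0$, let $\mathcal E_p$ be the event $p<R\le Kp$, and let $\mathcal Z_p$
be the event that some $i\in A_{c-p}\setminus A$ has $u_i\ge\max(c,u_0)$. On
$\mathcal Z_p$, Lemma~\ref{lem:choice} gives $V(A_{c-p})\ge p$, so
$\Pr[\mathcal Z_p]\le M/p$.

Suppose $\mathcal S$ and $\mathcal E_p$ occur but $\mathcal Z_p$ does not. Then
$a$ lies in $A_{c-p}$, is top-ranked in $A\cup\{0\}$, and has
$u_a\ge\max(c,u_0)>u_i$ for all $i\in A_{c-p}\setminus A$. So
$V(A_{c-p})=v_a\ge R$. It follows that in every realization,
\[
R\,\I[\mathcal S\cap\mathcal E_p]\le
V(A_{c-p})+Kp\,\I[\mathcal E_p\cap\mathcal Z_p].
\]
The event $\mathcal E_p$ depends only on the values in $A$, and $\mathcal Z_p$
only on the remaining values. They are therefore independent, and
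\begin{equation}
\label{eq:range}
\E\big[R\,\I[\mathcal S\cap\mathcal E_p]\big]\le M+KM\Pr[\mathcal E_p].
\end{equation}

\emph{Summing the ranges.}
Let $L=\lceil\log_K\rho\rceil$, and take $p=K^j\,\opt$ for $j=-1,\dots,L-1$.
These $L+1$ events $\mathcal E_p$ partition the event $R>\opt/K$, so their
probabilities sum to at most $1$. Adding up \eqref{eq:range} yields
\[
\E\big[R\,\I[\mathcal S]\big]\le\opt/K+(L+1)M+KM.
\]
Substituting into \eqref{eq:reduce} and rearranging proves the inequality. For
the asymptotic statement, take $K=\ln\rho/(\ln\ln\rho)^2$.
\end{proof}

\section{Thresholds with Correlated Values}
\label{sec:corr}

Finally, we drop independence. Lemma~\ref{lem:choice} alone gives a tail bound,
which we integrate.

\begin{theorem}
\label{thm:corr}
If the value profile is discretely distributed and each profile in its support
has probability at least $\pmin>0$, then $\opt\le(2+\ln\pmin^{-1})M$.
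\end{theorem}

\begin{proof}
Let $A$ be an optimal menu, and put $c=\max_{i\in A\cup\{0\}}b_i$, $a=g(A)$ and
$R=c-b_a\ge0$. Then $u_a\ge\max(c,u_0)$. Lemma~\ref{lem:choice} gives
$V(A)\le V(A_c)+R$, so $\opt\le M+\E[R]$. For $p>0$, it also gives
$V(A_{c-p})\ge p$ whenever $R\ge p$, so $\Pr[R\ge p]\le M/p$. If $p>M/\pmin$,
this probability is below $\pmin$ and hence is zero. Thus
\[
\E[R]\le\int_0^{M/\pmin}\min(1,M/p)\,dp=(1+\ln\pmin^{-1})M.\qedhere
\]
\end{proof}

\end{document}
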